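\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Gt}{\mathcal G_{\mathrm{tight}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lab}{\mathcal L_K^{\mathrm{ab}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathfrak B}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The isomorphism problem for separated graph algebras]
{The isomorphism problem for tame algebras of separated graphs is undecidable}
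\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether two finite separated graphs have
isomorphic, or Morita equivalent, tame Leavitt path algebras. This holds over
every field, and also for the tame $C^*$-algebras and the tight groupoids.
One of the two graphs can be kept fixed, and all the $C^*$-algebras involved
are nuclear.

The proof rests on a new Morita invariant. To a system of polynomial equations
$X_i=p_i(X)$ we attach a finite separated graph, and we recover the commutative
ring $\Z[X]/(X_i-p_i)$ from the ranks of the projective modules over its tame
algebra. For a family of graphs indexed by integer polynomials this gives a
complete classification: two of the algebras are Morita equivalent if and only
if they are isomorphic, if and only if the polynomials differ by a
unitriangular change of variables. The last relation encodes Hilbert's tenth
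problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of graph algebras has been guided by the expectation that
isomorphism can be read off from computable data. For graph $C^*$-algebras the
expectation is justified. Eilers, Restorff, Ruiz and S{\o}rensen classified the
unital ones \cite{ERRS}, and together with the work of Boyle and Steinberg
\cite{BS} this makes their isomorphism and stable isomorphism decidable. For
Leavitt path algebras the programme is surveyed in \cite{CH}. Recently, Bilich
and Dor-On showed that for finite essential graphs, graded Morita equivalence
is the same as strong shift equivalence \cite{BD}.

Ara and Goodearl introduced separated graphs $(E,C)$ in order to reach algebras
with arbitrary conical monoids of projective modules \cite{AG}. Ara and Exel
constructed the tame quotients $\Lab(E,C)$ and $\OO(E,C)$ and described them as
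crossed products by partial actions of free groups \cite{AE}. Their ideals are
studied in \cite{AL}, and their relation with local homeomorphisms in
\cite{AC}. Ara, Buss and Dalla Costa obtained inverse semigroup models, normal
forms and a description of the socle \cite{ABC1,ABC2}, and they name the
structure and classification of these algebras as the aim of that theory.

When $(E,C)$ is finite, much about these algebras is effective. Their elements
have normal forms \cite{ABC2}, and isomorphism of the graph monoids $M(E,C)$ is
decidable, as it is for all finitely presented commutative monoids
\cite{Tai,GS}. We show that an effective classification of the algebras is
nevertheless impossible.

\begin{maintheorem}
Let $S\subseteq\N$ be recursively enumerable. There are a finite separated
graph $(E,C)$ and a computable sequence of finite separated graphs $(E_n,C^n)$
with the following properties, for every field $K$.
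\begin{enumerate}
\item If $n\in S$, then $\Gt(E_n,C^n)\cong\Gt(E,C)$. Hence
$\Lab(E_n,C^n)\cong\Lab(E,C)$ and $\OO(E_n,C^n)\cong\OO(E,C)$.
\item If $n\notin S$, then $\Lab(E_n,C^n)$ is not Morita equivalent to
$\Lab(E,C)$, and $\OO(E_n,C^n)$ is not Morita equivalent to $\OO(E,C)$.
\end{enumerate}
All these $C^*$-algebras are nuclear and coincide with their reduced versions.
\end{maintheorem}

The theorem concerns the tame algebras. It says nothing about the non-tame
algebras $\mathcal L_K(E,C)$, nor about Leavitt path algebras of non-separated
graphs.

The difficulty lies in (2), because a Morita equivalence need not respect the
diagonal, the grading or the groupoid. We work with graphs whose configurations
are the derivation trees of a grammar. A grammar is a system of equations
$X_i=p_i(X)$ with non-negative integer coefficients, together with a root
polynomial $p_0$. The finite trees index the simple components of the socle, so
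every finitely generated projective module has a rank at every finite tree. We
show that the generating series of these rank functions determine the ring
\[
R=\Z[X]/(X_i-p_i(X))
\]
and the element $p_0\in R$. One may regard $R$ as a non-linear analogue of the
Bowen--Franks group.

Several earlier ideas enter the proof. The link between bijections of trees and
the semiring presented by $X=p(X)$ is due to Blass \cite{Bl}. The passage from
that semiring to the ring, by means of elements dominating all others, is due
to Fiore and Leinster \cite{FL}. Our substitution move is a version for trees
of the moves in the theory of flow equivalence \cite{PS,Fr}. Boyle and
Handelman recovered flow invariants of a shift from its ordered cohomology
\cite{BH}, which is close in spirit to our use of rank functions. The encoding
of Diophantine equations by Euler operators goes back to Adler \cite{Ad}; see
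also \cite{DL}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:grammar} constructs the separated graph of a grammar. In
Section~\ref{sec:ring} we prove the Morita invariance of $(R,p_0)$
(Theorem~\ref{thm:invariance}). Section~\ref{sec:moves} realizes unitriangular
changes of variables by equivalences of groupoids, and Section~\ref{sec:head}
turns such equivalences into isomorphisms by adding one vertex.
Section~\ref{sec:main} contains the classification
(Theorem~\ref{thm:classification}) and the proof of the Main Theorem. Examples
are given in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\N=\{0,1,2,\dots\}$ and $K$ is a field, with the trivial
involution unless $K=\mathbb C$. Groupoids are ample and Hausdorff, and
$A_K(\G)$ is the Steinberg algebra of $\G$.

\subsection{Separated graphs and their tame algebras}
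A \emph{finite separated graph} $(E,C)$ consists of a finite directed graph
$E=(E^0,E^1,s,r)$ and, for each vertex $v$, a partition $C_v$ of $s^{-1}(v)$
into non-empty sets. The $*$-algebra $\mathcal L_K(E,C)$ is generated by
pairwise orthogonal projections $v\in E^0$ and elements $e\in E^1$, subject to
\[
s(e)e=e=er(e),\qquad e^*f=\delta_{e,f}\,r(e)\quad(e,f\in Y),\qquad
v=\sum_{e\in Y}ee^*,
\]
for all $v\in E^0$ and $Y\in C_v$. The \emph{tame Leavitt path algebra}
$\Lab(E,C)$ is the quotient in which the elements $uu^*$ commute with each
other, where $u$ runs over the products of edges and their adjoints. The
\emph{tame $C^*$-algebra} $\OO(E,C)$ is the universal $C^*$-algebra with the
same presentation.

\subsection{Configurations}
A \emph{configuration} is a directed graph $Z$ whose underlying graph is a
tree, with a graph morphism $Z\to E$, such that for each node $x$ of $Z$ over
$v\in E^0$:
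\begin{itemize}
\item each edge in $r^{-1}(v)$ has exactly one lift ending at $x$;
\item for each $Y\in C_v$, exactly one edge starting at $x$ lies over an edge
of $Y$.
\end{itemize}
The \emph{tight groupoid} $\Gt(E,C)$ consists of the isomorphism classes of
configurations with two marked nodes, with product $(Z,x,y)(Z,y,z)=(Z,x,z)$. A
basic neighbourhood of $(Z,x,y)$ is obtained by prescribing a finite subtree
that contains $x$ and $y$. This is the complete model of
\cite[Section~7]{ABC2}. There are canonical isomorphisms
\begin{equation}\label{eq:models}
\Lab(E,C)\cong A_K(\Gt(E,C)),\qquad \OO(E,C)\cong C^*(\Gt(E,C)),
\end{equation}
under which vertices and edges become the characteristic functions of their
sets of lifts; see \cite[Theorem~6.20]{ABC1} and \cite[Sections~2 and~7]{ABC2}.
We put $\OO^r(E,C)=C_r^*(\Gt(E,C))$.

\subsection{Equivalences}
Let $\HH$ be a groupoid with compact unit space. A subset of $\HH^{(0)}$ is
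\emph{full} if it meets every orbit. We write $\approx$ for the equivalence
relation on such groupoids generated by isomorphism and by $\HH\approx\HH|_U$
for $U$ full and clopen.

Two unital $C^*$-algebras are strongly Morita equivalent if and only if they
are Morita equivalent as rings \cite{Be}. We therefore use only the
ring-theoretic notion.

\section{The separated graph of a tree grammar}\label{sec:grammar}

\begin{definition}
A \emph{grammar} $\Gamma$ consists of a finite set $I$ of \emph{types}, with
$0\notin I$, and polynomials $p_i\in\N[X_j:j\in I]$ for $i\in I\cup\{0\}$. We
call $p_0$ the \emph{root polynomial}. The \emph{ring of $\Gamma$} is
\[
R(\Gamma)=\Z[X_j:j\in I]/(X_i-p_i:i\in I).
\]
\end{definition}

Write each $p_i$ as a sum of monomials with coefficient $1$, repeated as
necessary. These summands are the \emph{productions of type $i$}, and $\Pi$
denotes the set of all productions. A production $X_{j_1}\cdots X_{j_k}$ has
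$k$ distinguishable \emph{slots}, of types $j_1,\dots,j_k$.

A \emph{$\Gamma$-tree} is a finite or infinite tree with nodes labelled by
productions, in which every edge joins a parent to a child and is labelled by a
slot of the parent. Each node has exactly one child in each of its slots, and
that child has the type of the slot. A node of type $0$ has no parent, and
every other node has exactly one. Thus a $\Gamma$-tree either has a unique
root, of type $0$, or extends upwards indefinitely. The isomorphism classes of
$\Gamma$-trees with two marked nodes form a groupoid $\G(\Gamma)$, with product
and topology as for configurations. Its unit space is compact.

We denote by $\T$ the set of isomorphism classes of finite $\Gamma$-trees. For
$i\in I$, an \emph{$i$-tree} is defined like a finite $\Gamma$-tree, except
that its root has type $i$. A \emph{pattern} is defined like a finite
$\Gamma$-tree, except that some slots, called \emph{holes}, may be empty. If
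the holes of a pattern $Q$ have types $i_1,\dots,i_k$, then filling them with
$i_l$-trees $S_l$ gives a tree $Q[S_1,\dots,S_k]\in\T$. The set $\T(Q)$ of all
these trees is the \emph{cylinder} of $Q$. A \emph{context} is a pattern with
exactly one hole. The \emph{$n$-truncation} of a rooted tree consists of its
nodes of depth at most $n$.

\begin{definition}\label{def:rich}
A grammar is \emph{rich} if $p_0$ has no constant term and, for each $i\in I$,
\begin{enumerate}[(a)]
\item $p_i$ has a non-zero constant term, and
\item there are patterns with arbitrarily many holes of type $i$.
\end{enumerate}
\end{definition}

By (a), any hole can be filled with a single node. So a rich grammar has
contexts with a hole of any given type, and all its cylinders are non-empty.

\begin{definition}
For a rich grammar $\Gamma$, let $(E_\Gamma,C^\Gamma)$ be the separated graph
with vertex set $I\sqcup\Pi$ and the following edges. For $i\in I$, the set
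$D_i$ contains one edge $i\to\pi$ for each production $\pi$ of type $i$. The
set $U_i$ contains one edge $i\to\pi$ for each slot of type $i$ of each
production $\pi$. We put $C^\Gamma_i=\{D_i,U_i\}$. The vertices in $\Pi$ are
sinks.
\end{definition}

In a configuration of this graph, a node over $i\in I$ has exactly two
neighbours. We view the one reached through $D_i$ as a child of the one reached
through $U_i$. Suppressing the nodes over $I$ then turns configurations
bijectively into $\Gamma$-trees. Hence $\G(\Gamma)$ is the restriction of
$\Gt(E_\Gamma,C^\Gamma)$ to the full clopen set of units whose marked node lies
over $\Pi$. In particular,
\begin{equation}\label{eq:corner}
\G(\Gamma)\approx\Gt(E_\Gamma,C^\Gamma).
\end{equation}

\begin{lemma}\label{lem:amenable}
The groupoid $\G(\Gamma)$ is amenable. Hence
$C^*(\G(\Gamma))=C^*_r(\G(\Gamma))$, and this algebra is nuclear.
\end{lemma}

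\begin{proof}
Moving the marked node to its parent is a local homeomorphism $\sigma$, defined
on a clopen subset of the unit space. If $x$ and $y$ have a common ancestor at
distances $a$ and $b$, send $(T,x,y)$ to $((T,x),a-b,(T,y))$. An isomorphism
between $\Gamma$-trees with one marked node is unique when it exists. It
follows that this map is a bijection from $\G(\Gamma)$ onto the
Deaconu--Renault groupoid of $\sigma$, and it preserves products and basic open
sets. Deaconu--Renault groupoids of partially defined local homeomorphisms are
amenable \cite[Section~2]{Re}.
\end{proof}

By an \emph{algebra of $\Gamma$} we mean either $A_K(\G(\Gamma))$, for some
field $K$, or $C^*(\G(\Gamma))$. A tree $T\in\T$ gives a finite clopen orbit
with trivial isotropy. Its characteristic function $z_T$ is a central
idempotent of any algebra $A$ of $\Gamma$, and $z_TA$ is the algebra of
matrices indexed by the nodes of $T$. We write $a_T$ for the matrix of $z_Ta$.

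\begin{lemma}\label{lem:blocks}
Let $A$ be an algebra of a rich grammar. The central idempotents $z\in A$ such
that $zA$ is a simple ring are exactly the elements $z_T$, $T\in\T$.
\end{lemma}

\begin{proof}
Any finite connected part of a $\Gamma$-tree can be completed to a finite
$\Gamma$-tree. Indeed, we put a context above its top node, unless that node is
a root, and we fill the empty slots. So the finite trees are dense in the unit
space. The representations $a\mapsto a_T$ therefore separate the points of
$A_K(\G(\Gamma))$ and of $C^*_r(\G(\Gamma))=C^*(\G(\Gamma))$. If $zA$ is
simple, then $zz_T\neq0$ for some $T$, and so $z=zz_T=z_T$.
\end{proof}

\section{Rank functions and the ring of a grammar}\label{sec:ring}

In this section $\Gamma$ is a rich grammar and $A$ is an algebra of $\Gamma$.

\begin{definition}
The \emph{rank function} of a finitely generated projective right $A$-module
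$M$ is the map $\T\to\N$ sending $T$ to the length of $Mz_T$. We denote by
$\Lambda$ the set of all rank functions.
\end{definition}

If $M$ is given by an idempotent $e\in M_n(A)$, its rank function is
$T\mapsto\operatorname{rank}e_T$. By Lemma~\ref{lem:blocks}, the pair
$(\T,\Lambda)$, viewed as an abstract set with a family of functions on it, is
a Morita invariant of $A$. We will reconstruct $R(\Gamma)$ from this pair.

Taking for $e$ the characteristic function of a clopen set of units, we see
that $\Lambda$ contains the function that counts the nodes with a given label.
It also contains the characteristic function of each cylinder. The next lemma
restricts the behaviour of an arbitrary rank function.

\begin{lemma}\label{lem:graft}
For each $f\in\Lambda$ there is $r\in\N$ such that
\begin{equation}\label{eq:graft}
f(Q[S])-f(Q[S'])=f(Q'[S])-f(Q'[S'])
\end{equation}
whenever $Q,Q'$ are contexts with a hole of the same type $i$, and $S,S'$ are
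$i$-trees with the same $r$-truncation.
\end{lemma}

\begin{proof}
Let $f$ be given by an idempotent $e\in M_n(A)$. In the algebraic case put
$a=e$. In the $C^*$-case we may assume that $e$ is a projection. We then choose
a self-adjoint $a\in M_n(A_{\mathbb C}(\G(\Gamma)))$ with $\|a-e\|<1/50$, so
that $\|a^2-a\|<1/8$.

There is an integer $\rho\geq1$ with the following property. For
$c\in\{a,a^2\}$, the entry $c_T(x,y)$ vanishes if $x$ and $y$ are at distance
greater than $\rho$. Otherwise it depends only on the labelled ball of radius
$\rho$ about $x$, with $y$ marked. Put $r=6\rho$, and consider the forests
\[
F_1=Q[S]\sqcup Q'[S'],\qquad F_2=Q[S']\sqcup Q'[S].
\]
We must show that $e$ has the same rank on $F_1$ and on $F_2$.

Measure depth from the roots of $S$ and $S'$. Call a node of $F_1$ \emph{lower}
if it belongs to $S$ or $S'$ and has depth at least $3\rho$, and \emph{upper}
otherwise. The nodes of $S$ and $S'$ of depth at most $6\rho$ form two copies
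of one set, so they span a space $V\otimes K^2$. On the rows of depth between
$\rho$ and $5\rho$, the matrix $c_{F_1}$ has the form $c_0\otimes1$. In
particular, the decomposition into upper and lower nodes gives
\[
c_{F_1}=\begin{pmatrix}\alpha&\beta\otimes1\\ \gamma\otimes1&\delta\end{pmatrix},
\]
where the off-diagonal blocks involve only nodes of depth between $2\rho$ and
$4\rho$. For an invertible $2\times2$ matrix $u$, define
\[
c^{(u)}=\begin{pmatrix}\alpha&\beta\otimes u\\ \gamma\otimes u^{-1}&\delta\end{pmatrix}.
\]
When a diagonal block is multiplied by an off-diagonal block, only its rows of
depth between $\rho$ and $5\rho$ contribute, and these commute with
$1\otimes u$. Therefore
\[
(a^{(u)})^2=(a^2)^{(u)}.
\]
For $u=1$ we recover $a_{F_1}$. If $u$ is the matrix exchanging the two
coordinates, then $a^{(u)}$ is $a_{F_2}$. This is because $F_2$ arises from
$F_1$ by exchanging the two lower parts, and this operation changes no ball of
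radius $\rho$.

In the algebraic case, $a^{(u)}$ is an idempotent for every
$u\in GL_2(\overline K)$. The ranks of $a^{(u)}$ and $1-a^{(u)}$ are lower
semicontinuous for the Zariski topology, and their sum is constant. Since
$GL_2(\overline K)$ is connected, both ranks are constant.

In the $C^*$-case, let $u$ be unitary. Then $a^{(u)}$ is self-adjoint.
Estimating the diagonal and off-diagonal parts separately gives
\[
\|(a^{(u)})^2-a^{(u)}\|\leq2\|a^2-a\|<1/4 .
\]
So $1/2$ is never an eigenvalue, and the number of eigenvalues greater than
$1/2$ is constant on the connected group $U(2)$. At the two matrices considered
above, this number is the rank of $e$ on $F_1$ and on $F_2$, respectively.
\end{proof}

Let $\B$ be the Boolean algebra of finite unions of cylinders in $\T$.
Equivalently, $B\in\B$ if for some $n$ membership in $B$ depends only on the
$n$-truncation.

\begin{lemma}\label{lem:boolean}
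A subset of $\T$ belongs to $\B$ if and only if its characteristic function
belongs to $\Lambda$.
\end{lemma}

\begin{proof}
Every member of $\B$ is a disjoint union of cylinders, and $\Lambda$ is closed
under addition. This gives one implication.

Conversely, let $f\in\Lambda$ be bounded, and take $r$ from
Lemma~\ref{lem:graft}. Let $S,S'$ be $i$-trees with the same $r$-truncation,
and let $\epsilon$ be the common value in \eqref{eq:graft}. For each $k$ there
is a pattern $Q$ with exactly $k$ holes, all of type $i$. Changing one filling
at a time gives
\[
f(Q[S,\dots,S])-f(Q[S',\dots,S'])=k\epsilon .
\]
Hence $\epsilon=0$. Applying this to the subtrees at the children of the root,
we see that $f(T)$ depends only on the $(r+1)$-truncation of $T$.
\end{proof}

There is a unique finitely additive map $\mu\colon\B\to R(\Gamma)$ with
\[
\mu(\T(Q))=X_{i_1}\cdots X_{i_k}
\]
whenever the holes of $Q$ have types $i_1,\dots,i_k$. Indeed, subdividing a
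cylinder according to the production placed in a hole of type $i$ replaces one
factor $X_i$ by $p_i$. Any two decompositions of a set into disjoint cylinders
have a common refinement obtained by such subdivisions. Note that
$\mu(\T)=p_0$. Since contexts exist, $\mu(\B)$ generates $R(\Gamma)$ as a ring.

\begin{definition}
A tuple $f=(f_1,\dots,f_d)\in\Lambda^d$ is \emph{proper} if the map
$f\colon\T\to\N^d$ has finite fibres. In that case we put
\[
F_B=\sum_{T\in B}t^{f(T)}\in\Z[[t_1,\dots,t_d]]\qquad(B\in\B).
\]
Let $\mathcal A_f$ be the subring of $\Z[[t]][t_1^{-1},\dots,t_d^{-1}]$
generated by the $t_l^{\pm1}$ and the series $F_B$, and let
\[
R_f=\mathcal A_f/(t_1-1,\dots,t_d-1).
\]
\end{definition}

By Lemma~\ref{lem:boolean}, this construction uses only the pair
$(\T,\Lambda)$.

\begin{proposition}\label{prop:reconstruct}
For each proper tuple $f$ there is a ring homomorphism $R(\Gamma)\to R_f$ that
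sends $\mu(B)$ to the class of $F_B$ for all $B\in\B$. For at least one proper
tuple it is an isomorphism.
\end{proposition}

\begin{proof}
Choose $r$ so that Lemma~\ref{lem:graft} applies to all components of $f$. The
$i$-trees fall into finitely many classes $c$ according to their
$r$-truncation. Fix a tree $S_c$ in each class. For $S\in c$, the vector
\[
\epsilon(S)=f(Q[S])-f(Q[S_c])\in\Z^d
\]
does not depend on the context $Q$. The set $Q[c]=\{Q[S]:S\in c\}$ is a
cylinder, so
\[
Y_c:=\sum_{S\in c}t^{\epsilon(S)}=t^{-f(Q[S_c])}F_{Q[c]}\in\mathcal A_f .
\]
Let $Y_i$ be the sum of the $Y_c$ over all classes of $i$-trees.

Now let $Q$ be any pattern, with holes of types $i_1,\dots,i_k$. For
$S_l\in c_l$, changing one filling at a time gives
\[
f(Q[S_1,\dots,S_k])=f(Q[S_{c_1},\dots,S_{c_k}])+\epsilon(S_1)+\dots+\epsilon(S_k).
\]
Summing over all fillings, we obtain
\[
F_{\T(Q)}=\sum_{c_1,\dots,c_k}t^{f(Q[S_{c_1},\dots,S_{c_k}])}\,Y_{c_1}\cdots Y_{c_k}.
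\]
Thus $F_{\T(Q)}=Y_{i_1}\cdots Y_{i_k}$ in $R_f$. Apply this to a context with a
hole of type $i$, and to the patterns obtained by placing one production in
that hole. It follows that $Y_i=p_i(Y)$ in $R_f$. So $X_i\mapsto Y_i$ defines
the required homomorphism.

For the second assertion take $f=(f_\pi)_{\pi\in\Pi}$, where $f_\pi$ counts the
nodes labelled $\pi$. This tuple is proper, and it makes sense on $i$-trees and
on patterns as well. Let $G_i=\sum_St^{f(S)}$, summed over all $i$-trees. Then
$F_{\T(Q)}=t^{f(Q)}G_{i_1}\cdots G_{i_k}$, so $\mathcal A_f$ is generated by
the $t_\pi^{\pm1}$ and the $G_i$.

Let $p_i(t,X)$ be obtained from $p_i$ by multiplying each production $\pi$ by
$t_\pi$. Then $G_i=p_i(t,G)$, and we get a homomorphism
\[
D:=\Z[t,X]/(X_i-p_i(t,X):i\in I)\longrightarrow\Z[[t]],\qquad X_i\mapsto G_i .
\]
Each type $i$ has a production $\lambda_i$ without slots, and the $i$-th
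relation can be used to eliminate $t_{\lambda_i}$. Hence $D$ is a polynomial
ring over $\Z$ in $|\Pi|$ variables. Its image is a domain containing $\Z[t]$,
so it has transcendence degree at least $|\Pi|$. The homomorphism is therefore
injective. Inverting the $t_\pi$ gives $\mathcal A_f\cong D[t^{-1}]$, and
setting $t_\pi=1$ gives $R_f\cong R(\Gamma)$. Under this isomorphism $F_B$
corresponds to $\mu(B)$.
\end{proof}

We can now prove the main result of this section. Primes refer to a second
grammar $\Gamma'$.

\begin{theorem}\label{thm:invariance}
Let $\Gamma$ and $\Gamma'$ be rich grammars, and suppose that some algebra of
$\Gamma$ is Morita equivalent to some algebra of $\Gamma'$. Then there are a
bijection $h\colon\T\to\T'$ carrying $\B$ onto $\B'$ and a ring isomorphism
$\varphi\colon R(\Gamma)\to R(\Gamma')$ such that
\[
\varphi(\mu(B))=\mu'(h(B))\qquad(B\in\B).
\]
In particular, $\varphi(p_0)=p_0'$.
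\end{theorem}

\begin{proof}
A Morita equivalence preserves central idempotents, finitely generated
projective modules and lengths. By Lemma~\ref{lem:blocks} it induces a
bijection $h\colon\T\to\T'$ with $\Lambda=\{f'\circ h:f'\in\Lambda'\}$. By
Lemma~\ref{lem:boolean}, $h$ carries $\B$ onto $\B'$.

Choose a proper tuple $f'$ for which $R(\Gamma')\to R_{f'}$ is an isomorphism,
and put $f=f'\circ h$. Then $F_B=F'_{h(B)}$, so $R_f=R_{f'}$.
Proposition~\ref{prop:reconstruct} gives a homomorphism
$\varphi\colon R(\Gamma)\to R_f\cong R(\Gamma')$ with
$\varphi(\mu(B))=\mu'(h(B))$. By symmetry there is a homomorphism in the other
direction that sends $\mu'(h(B))$ to $\mu(B)$. The values of $\mu$ and $\mu'$
generate the two rings, so these homomorphisms are mutually inverse.
\end{proof}

\section{Moves on grammars}\label{sec:moves}

We turn to the construction of equivalences. The grammars that occur in
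intermediate steps need not be rich. For $J\subseteq I$, let $\sim_J$ be the
semiring congruence on $\N[X]$ generated by the relations $X_i\sim p_i$,
$i\in J$.

\begin{lemma}\label{lem:moves}
Neither of the following moves changes the $\approx$-class of $\G(\Gamma)$.
\begin{enumerate}
\item Adding or deleting a type, together with its polynomial, when its
variable occurs in none of the polynomials.
\item For some $j\in I\cup\{0\}$, replacing $p_j$ by a polynomial $q$ with
$q\sim_{I\setminus\{j\}}p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A node of such a type would need a parent, and no slot is available for it.
So the type occurs in no $\Gamma$-tree.

(2) It suffices to treat the case $p_j=q_0+wX_i$ and $q=q_0+wp_i$, where $w$ is
a monomial and $i\neq j$. Let $\pi$ be the production $wX_i$, with its
distinguished slot of type $i$. In a $\Gamma$-tree, merge each node labelled
$\pi$ with its child in that slot. These pairs are disjoint because $i\neq j$,
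and the merged nodes are labelled by the productions in $wp_i$. This gives a
bijection between the trees of the two grammars, and it is defined by local
rules in both directions. It identifies the new groupoid with $\G(\Gamma)|_U$,
where $U$ is the set of units whose marked node is not a child in the
distinguished slot. The set $U$ is full and clopen.
\end{proof}

\begin{definition}
A \emph{polynomial datum} is a pair $(P,g)$, where $P$ is a finite partially
ordered set and $g\in\Z[x_i:i\in P]$. For $D\subseteq P$ we write $\Z[x_D]$ for
$\Z[x_j:j\in D]$, and we abbreviate $\{j:j<i\}$ to ${<}i$. Two data $(P,g)$ and
$(P',g')$ are \emph{triangularly equivalent} if there are an order isomorphism
$\theta\colon P\to P'$ and a ring isomorphism
$\varphi\colon\Z[x_P]\to\Z[x_{P'}]$ such that
\[
\varphi(g)=g',\qquad\varphi(x_i)\in x_{\theta(i)}+\Z[x_{<\theta(i)}]\quad(i\in P).
\]
\end{definition}

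From now on we use the same symbol for a type and for its variable.

\begin{definition}\label{def:GammaPg}
Let $(P,g)$ be a polynomial datum, and adjoin a largest element $\infty$ to
$P$. The grammar $\Gamma(P,g)$ has the types $m$, $x_i$ for $i\in P$, and $e_i$
for $i\in P\cup\{\infty\}$. With the abbreviation $o=m+1$, its polynomials are
\begin{align*}
p_m&=2m+1,\\
p_{x_i}&=x_i+e_i+o,\\
p_{e_i}&=2e_i+o\Bigl(1+e_i^2+\sum_{j<i}x_je_i\Bigr),\\
p_0&=m^2g^++mg^-+e_\infty .
\end{align*}
Here $g=g^+-g^-$ is the decomposition of $g$ according to the signs of its
coefficients.
\end{definition}

This grammar is rich. The production $e_\infty^2$ gives arbitrarily many holes
of type $e_\infty$, and every type occurs in some $e_\infty$-tree. In its ring
we have $m=-1$, hence $o=0$ and $e_i=0$, and the relations for the $x_i$ impose
nothing further. Thus
\begin{equation}\label{eq:ringPg}
R(\Gamma(P,g))=\Z[x_P],\qquad p_0=g\ \text{ in this ring}.
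\end{equation}

Part (2) of the next lemma is an instance of the argument with high elements in
\cite{FL}.

\begin{lemma}\label{lem:high}
The following hold for $\Gamma(P,g)$.
\begin{enumerate}
\item If $i\in P$ and $a\in\N[x_{<i}]$, then $e_i\sim_{\{e_i\}}a+b$ for some
$b\in\N[m,e_i,x_{<i}]$.
\item If two polynomials $q,q'$ over $\N$ have the same image in $\Z[x_P]$,
then $q+e_\infty\sim_Iq'+e_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a commutative semiring write $u\leq v$ if $v=u+u'$ for some $u'$. This
preorder is compatible with sums and products.

(1) Work in $\N[m,e_i,x_{<i}]$ modulo $e_i\sim p_{e_i}$. There we have
$1\leq e_i$, $2e_i\leq e_i$ and $e_i^2\leq e_i$. So the elements below $e_i$
form a subsemiring. It contains $m$ and $e_i$. It contains $x_j$ for $j<i$,
because $x_j\leq x_je_i\leq e_i$.

(2) Modulo $\sim_I$, the elements below $e_\infty$ form a subsemiring in the
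same way. It contains $m$, $e_\infty$ and all $x_j$, and it contains each $e_j$
because $e_j\leq x_j$. So every element is below $e_\infty$. The additive
Grothendieck group of this semiring is $R(\Gamma(P,g))$. Hence
$q+u\sim_Iq'+u$ for some $u$. Now add to both sides an element $u'$ with
$u+u'\sim_Ie_\infty$.
\end{proof}

\begin{proposition}\label{prop:triangular}
If $(P,g)$ and $(P',g')$ are triangularly equivalent, then
$\G(\Gamma(P,g))\approx\G(\Gamma(P',g'))$.
\end{proposition}

\begin{proof}
We may assume that $P=P'$ and that $\theta$ is the identity. The automorphisms
in question are generated by those that send one variable $x_i$ to $x_i+a$,
with $a\in\N[x_{<i}]$, and fix the others. So let $g'$ be the image of $g$
under such an automorphism, and choose $b$ as in Lemma~\ref{lem:high}(1). Each
of the following steps is allowed by Lemma~\ref{lem:moves}.
\begin{enumerate}[(i)]
\item Using the relation for $e_i$, change $p_{x_i}$ to $x_i+b+o+a$.
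\item Add a new type $z$ with $p_z=x_i+b+o$. Using its relation, change
$p_{x_i}$ to $z+a$.
\item Using the relations for $x_i$ and $e_i$, change $p_z$ to $z+a+b+o$ and
then to $z+e_i+o$.
\item Replace $x_i$ by $z+a$ in $p_0$ and in the polynomials $p_{e_k}$ with
$k>i$. Now $x_i$ occurs nowhere, and we delete it.
\end{enumerate}
Each $p_{e_k}$ with $k>i$ now contains $o(z+a)e_k$ where we want $oze_k$. The
relation for $m$ gives $2o\sim o$. The relations for $z$ and $e_i$ give
$z\sim a+z'$, where $z'=z+b+o$. Therefore
\[
o(z+a)\sim2oa+oz'\sim oa+oz'\sim oz,
\]
and the relation for $e_k$ has not been used. So we can restore each $p_{e_k}$.

After renaming $z$ as $x_i$, all polynomials except $p_0$ are again those of
Definition~\ref{def:GammaPg}. The root polynomial has the form $q+e_\infty$,
where $q$ has image $g'$ in $\Z[x_P]$. By Lemma~\ref{lem:high}(2), one more
move gives $\Gamma(P,g')$.
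\end{proof}

The converse holds under a much weaker hypothesis.

\begin{proposition}\label{prop:converse}
If some algebra of $\Gamma(P,g)$ is Morita equivalent to some algebra of
$\Gamma(P',g')$, then $(P,g)$ and $(P',g')$ are triangularly equivalent.
\end{proposition}

\begin{proof}
Take $h$ and $\varphi$ from Theorem~\ref{thm:invariance}. By \eqref{eq:ringPg},
$\varphi\colon\Z[x_P]\to\Z[x_{P'}]$ sends $g$ to $g'$. For $B\in\B$, let $R_B$
be the subring generated by the elements $\mu(B_1)$ with $B_1\in\B$ and
$B_1\subseteq B$. Then $\varphi(R_B)=R_{h(B)}$.

Write $B$ as a union of cylinders $\T(Q_l)$. Let $D$ be the set of $j\in P$
such that a node of type $x_j$ occurs in some filling of a hole of some $Q_l$.
This is a lower subset of $P$. Every member of $\B$ contained in $B$ is a
disjoint union of cylinders of patterns that extend one of the $Q_l$. For each
$j\in D$, some $Q_l$ extends to a context with a hole of type $x_j$, so $B$
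contains a cylinder of measure $x_j$. Hence $R_B=\Z[x_D]$.

Let $B_i$ be the cylinder of a context with a hole of type $x_i$. For this
cylinder, $D=\{j:j\leq i\}$. Taking unions, we see that every lower subset
occurs. So $\varphi$ induces an isomorphism between the lattices of lower
subsets of $P$ and $P'$. This comes from an order isomorphism
$\theta\colon P\to P'$, and
\[
\varphi(\Z[x_{\leq i}])=\Z[x_{\leq\theta(i)}],\qquad
\varphi(\Z[x_{<i}])=\Z[x_{<\theta(i)}].
\]
Comparing degrees in $x_{\theta(i)}$ gives
$\varphi(x_i)\in\varepsilon_ix_{\theta(i)}+\Z[x_{<\theta(i)}]$ with
$\varepsilon_i=\pm1$.

It remains to find the sign. There are two kinds of patterns that extend the
context of $B_i$. Those of the first kind are obtained by repeating the
production $x_i$ of $p_{x_i}$. Their cylinders are nested and have measure
$x_i$. All other extensions have measure in $\Z[x_{<i}]$. So in the measure of
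any member of $\B$ contained in $B_i$, the coefficient of $x_i$ is $0$ or $1$.
On the other hand, $h(B_i)$ contains a cylinder of measure $x_{\theta(i)}$. Its
preimage under $h$ has measure
$\varphi^{-1}(x_{\theta(i)})\in\varepsilon_ix_i+\Z[x_{<i}]$. Hence
$\varepsilon_i=1$.
\end{proof}

\section{From Morita equivalence to isomorphism}\label{sec:head}

The moves of Section~\ref{sec:moves} change the sizes of the finite trees, so
they do not give isomorphisms of algebras. One additional vertex removes this
defect.

\begin{definition}
Given a finite separated graph $(E,C)$, let $(\wt E,\wt C)$ be obtained by
adding a vertex $w$, two loops $\ell_0,\ell_1$ at $w$, and an edge $f_v$ from
$w$ to $v$ for each $v\in E^0$. The new edges form the single member of
$\wt C_w$.
\end{definition}

A configuration of $(\wt E,\wt C)$ is of one of two kinds. It may consist of a
configuration of $(E,C)$ with a full binary tree of nodes over $w$ attached to
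each of its nodes. Otherwise it lies entirely over $w$.

In the first case, the outgoing path from a node over $w$ reaches a node over
$E$ after reading $\ell_{\alpha_1}\cdots\ell_{\alpha_n}f_v$. We record this
position by the integer $[\alpha]\geq1$ with binary expansion
$1\alpha_1\cdots\alpha_n$. The node over $E$ itself is recorded by $0$. The
configurations of the second kind give the Cuntz groupoid
\[
\mathcal C=\{(\alpha z,|\alpha|-|\beta|,\beta z):\alpha,\beta\text{ finite
binary words},\ z\in\{0,1\}^\N\}.
\]

For any groupoid $\HH$ with compact unit space, put
\[
\wt\HH=(\HH\times\N\times\N)\sqcup\mathcal C ,
\]
where $\N\times\N$ is the discrete pair groupoid. The first part is open and
carries the product topology. The points of $\mathcal C$ have the basic
neighbourhoods
\begin{align*}
Z(\alpha,\beta)={}&\{(\alpha z,|\alpha|-|\beta|,\beta z):z\in\{0,1\}^\N\}\\
&\cup\{(\xi,[\alpha\gamma],[\beta\gamma]):\xi\in\HH^{(0)},\ \gamma\text{ a
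finite binary word}\}.
\end{align*}
The description of the configurations given above says that
\begin{equation}\label{eq:tilde}
\Gt(\wt E,\wt C)\cong\wt\HH\qquad\text{for }\HH=\Gt(E,C).
\end{equation}

\begin{lemma}\label{lem:head}
If $\HH\approx\HH'$, then $\wt\HH\cong\wt{\HH'}$.
\end{lemma}

\begin{proof}
We may assume that $\HH'=\HH|_U$ with $U$ full and clopen. Call a bisection of
$\HH\times\N\times\N$ \emph{dyadic} if it is a finite disjoint union of sets
\begin{equation}\label{eq:dyadic}
V\times\{(2^an+r,\,2^bn+s):n\in\N\},\qquad0\leq r<2^a,\quad0\leq s<2^b,
\end{equation}
with $V$ a compact open bisection of $\HH$. Dyadic bisections are closed under
products and inverses, and the dyadic sets of units form a Boolean algebra. So
we may form the type semigroup of equidecomposability by dyadic bisections.

Let $y$ and $y'$ be the classes of $\HH^{(0)}\times\N$ and $U\times\N$.
Splitting $\N$ into even and odd numbers gives $y=2y$ and $y'=2y'$. Clearly
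$y'\leq y$. Since $U$ is full, $y\leq ky'=y'$ for some $k\geq1$. Writing
$y=y'+c$, we get $y=2y'+c=y'+y$, and symmetrically $y'=y+y'$. So $y=y'$. This
means that there is a dyadic bisection $\Theta$ with source
$\HH^{(0)}\times\N$ and range $U\times\N$.

Conjugation by $\Theta$ is an isomorphism
$\HH\times\N\times\N\to\HH'\times\N\times\N$. Extend it by the identity of
$\mathcal C$ to an algebraic isomorphism $\Phi\colon\wt\HH\to\wt{\HH'}$. It
remains to check continuity at the points of $\mathcal C$.

Let $N$ bound the exponents $a,b$ that occur in $\Theta$, and let $\delta$ be a
word of length $N$. The integers $[\alpha\delta\gamma]$ and
$[\beta\delta\gamma]$ have the same last $N$ binary digits. So the units
$(\xi,[\alpha\delta\gamma])$ and $(\xi,[\beta\delta\gamma])$ lie in the source
of the same piece \eqref{eq:dyadic} of $\Theta$. That piece replaces the last
$b$ letters of $\delta\gamma$ by a fixed word of length $a$. It follows that
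$\Phi(Z(\alpha\delta,\beta\delta))\subseteq Z(\alpha,\beta)$. Hence $\Phi$ is
continuous, and the same argument applies to $\Phi^{-1}$.
\end{proof}

Adding the vertex $w$ loses no information up to Morita equivalence.

\begin{lemma}\label{lem:recover}
Let $\Gamma$ be a rich grammar. Let $\wt A$ be
$\Lab(\wt E_\Gamma,\wt C^\Gamma)$ or $\OO(\wt E_\Gamma,\wt C^\Gamma)$, and
accordingly let $A$ be $A_K(\G(\Gamma))$ or $C^*(\G(\Gamma))$.
\begin{enumerate}
\item The finitely generated projective $\wt A$-modules that are not generators
form a category equivalent to that of finitely generated projective
$A$-modules. Hence the Morita class of $\wt A$ determines that of $A$.
\item The algebra $\OO(\wt E_\Gamma,\wt C^\Gamma)$ is nuclear and equals
$\OO^r(\wt E_\Gamma,\wt C^\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\wt A$ be the sum of the vertices in $\Pi$. Then $q\wt Aq\cong A$. In
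the algebraic case this follows from \eqref{eq:models}. In the $C^*$-case the
corner is a completion of $A_{\mathbb C}(\G(\Gamma))$ in a norm between the
reduced and the full one, and Lemma~\ref{lem:amenable} applies.

Let $J$ be the ideal generated by $q$, closed in the $C^*$-case. It contains
all vertices and edges other than $w,\ell_0,\ell_1$. So $\wt A/J$ is a quotient
of the Leavitt algebra $L_K(1,2)$ or of the Cuntz algebra $\OO_2$, and these
are simple \cite{Le,Cu}. An element of $\wt Aq\wt A$ that lies in the Steinberg
algebra and has compact support in $\HH\times\N\times\N$ is annihilated on the
left by $(\ell_0^*)^n$ for large $n$. Such elements make up $J$ in the
algebraic case and are dense in $J$ in the $C^*$-case. Thus for $z\in J$ the
sequence $(\ell_0^*)^nz\ell_0^n$ is eventually zero, respectively tends to
zero. Since $(\ell_0^*)^n\ell_0^n=w$, the ideal $J$ is proper.

Let $J_1$ be an ideal, not necessarily closed, that is not contained in $J$.
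Then $J_1$ contains $1+z$ for some $z\in J$. For large $n$ the element
$(\ell_0^*)^n(1+z)\ell_0^n$ is invertible in $w\wt Aw$, so $w\in J_1$. Since
$v=f_v^*wf_v$ for every other vertex $v$, we get $J_1=\wt A$. Therefore $J$
contains every proper ideal.

(1) A module $e\wt A^{\,n}$, with $e$ idempotent, fails to be a generator
exactly when its trace ideal is proper, that is, when $e\in M_n(J)$. In that
case $e\in M_n(\wt Aq\wt A)$. In the $C^*$-case this holds because $eae$ is
invertible in $eM_n(\wt A)e$ for any $a\in M_n(\wt Aq\wt A)$ close to $e$. So
the modules in question are exactly the direct summands of finite direct sums
of copies of $q\wt A$. These form a category equivalent to that of finitely
generated projective $q\wt Aq$-modules.

(2) The ideal $J$ is Morita equivalent to the nuclear algebra $A$, and
$\wt A/J\cong\OO_2$. So $\wt A$ is nuclear. The kernel of the map onto the
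reduced algebra is proper, so it lies in $J$. It meets the full corner
$q\wt Aq$ of $J$ trivially, by Lemma~\ref{lem:amenable}. Hence it is zero.
\end{proof}

\section{Classification and undecidability}\label{sec:main}

For a polynomial datum $(P,g)$, let $\mathsf E(P,g)$ denote the finite
separated graph $(\wt E_\Gamma,\wt C^\Gamma)$ with $\Gamma=\Gamma(P,g)$. It can
be computed from $(P,g)$.

\begin{theorem}\label{thm:classification}
Let $K$ be a field, and put $\mathsf E=\mathsf E(P,g)$ and
$\mathsf E'=\mathsf E(P',g')$. The following are equivalent:
\begin{enumerate}
\item $(P,g)$ and $(P',g')$ are triangularly equivalent;
\item $\Gt(\mathsf E)\cong\Gt(\mathsf E')$;
\item $\Lab(\mathsf E)\cong\Lab(\mathsf E')$ as $*$-algebras;
\item $\Lab(\mathsf E)$ and $\Lab(\mathsf E')$ are Morita equivalent rings;
\item $\OO(\mathsf E)\cong\OO(\mathsf E')$;
\item $\OO(\mathsf E)$ and $\OO(\mathsf E')$ are Morita equivalent.
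\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Proposition~\ref{prop:triangular},
\eqref{eq:corner}, Lemma~\ref{lem:head} and \eqref{eq:tilde}. By
\eqref{eq:models}, (2) implies (3) and (5), and these imply (4) and (6),
respectively. If (4) or (6) holds, then by Lemma~\ref{lem:recover}(1) an
algebra of $\Gamma(P,g)$ is Morita equivalent to an algebra of $\Gamma(P',g')$.
Proposition~\ref{prop:converse} then gives (1).
\end{proof}

We use the Davis--Putnam--Robinson--Matiyasevich theorem in the following form
\cite{Ma}. For each recursively enumerable set $S\subseteq\N$ there is a
polynomial $F\in\Z[z_1,\dots,z_k]$ such that
\[
S=\{c_1:c\in\N^k,\ F(c)=0\}.
\]

\begin{proposition}\label{prop:hilbert}
Let $S\subseteq\N$ be recursively enumerable. There is a polynomial datum
$(P,g)$, with two of its variables named $t$ and $x_1$, such that
$(P,g+t^2x_1^n)$ is triangularly equivalent to $(P,g)$ if and only if $n\in S$.
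\end{proposition}

\begin{proof}
Choose $F$ as above, of degree at most $d$. In multi-index notation, write
\[
F(z)=\sum_{|\nu|\leq d}F_\nu\binom z\nu,\qquad F_\nu\in\Z .
\]
We name the elements of $P$ by their variables. There is one isolated element
$t$, and there are minimal elements $x_1,\dots,x_k,y_1,\dots,y_k$. The
remaining elements are maximal, and we call them the \emph{upper variables}.
They are:
\begin{itemize}
\item $u$, lying above exactly the $y_i$;
\item $a_\nu$ for $|\nu|\leq d$, and $v_2,\dots,v_k$, lying above exactly the
$x_i$;
\item $b_\nu$ for $|\nu|=d+1$, lying above all the $x_i$ and all the $y_i$.
\end{itemize}
Put
\begin{align*}
g={}&\Bigl(u-\sum_{|\nu|\leq d}(y-x)^\nu a_\nu-\sum_{|\nu|=d+1}(y-x)^\nu b_\nu\Bigr)
+t\sum_{|\nu|\leq d}F_\nu x^\nu a_\nu\\
&+t^2\Bigl(a_0-\sum_{i=2}^k(x_i-1)v_i\Bigr)
+t^3\sum_{i=1}^k\bigl(ix_i^2+(k+i)y_i^2\bigr)+t^5 .
\end{align*}
Consider the following system, with unknowns $U\in\Z[y]$, $A_\nu,V_i\in\Z[x]$
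and $B_\nu\in\Z[x,y]$:
\begin{align}
U(y)&=\sum_{|\nu|\leq d}(y-x)^\nu A_\nu+\sum_{|\nu|=d+1}(y-x)^\nu B_\nu,\label{eq:s1}\\
0&=\sum_{|\nu|\leq d}F_\nu x^\nu A_\nu,\label{eq:s2}\\
x_1^n&=A_0-\sum_{i=2}^k(x_i-1)V_i.\label{eq:s3}
\end{align}
We claim that it is solvable if and only if $(P,g)$ and $(P,g+t^2x_1^n)$ are
triangularly equivalent.

Given a solution, add $U,A_\nu,V_i,B_\nu$ to $u,a_\nu,v_i,b_\nu$, respectively,
and fix the other variables. This is a triangular equivalence of the required
kind.

Conversely, let $(\theta,\varphi)$ be a triangular equivalence with
$\varphi(g)=g+t^2x_1^n$. Then $\theta$ fixes $t$, permutes the other minimal
elements, and permutes the upper variables. So $\varphi(t)=t+\kappa$ with
$\kappa\in\Z$, and $t$ does not occur in the image of any other variable. The
coefficient of $t^4$ in $\varphi(g)$ is $5\kappa$, so $\kappa=0$.

On the $x_i$ and $y_i$, the map $\varphi$ is a permutation followed by a
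translation. It preserves the coefficient of $t^3$, which is a diagonal
quadratic form with distinct non-zero coefficients. So $\varphi$ fixes all the
$x_i$ and $y_i$. Consequently $\theta$ sends each upper variable to one that
has the same elements below it. Let $U,A_\nu,V_i,B_\nu$ be obtained from
$\varphi(u),\varphi(a_\nu),\varphi(v_i),\varphi(b_\nu)$ by setting all upper
variables equal to zero. These polynomials lie in the prescribed rings. The
coefficients of $1$, $t$ and $t^2$ in $\varphi(g)=g+t^2x_1^n$ now give
\eqref{eq:s1}--\eqref{eq:s3}. This proves the claim.

Write $U=\sum_cU_cy^c$ and expand it in powers of $y-x$. We see that
\eqref{eq:s1} holds for suitable $B_\nu$ if and only if
\[
A_\nu=\sum_cU_c\binom c\nu x^{c-\nu}\qquad(|\nu|\leq d).
\]
Then \eqref{eq:s2} reads $\sum_cF(c)U_cx^c=0$, so it says that $F(c)=0$
whenever $U_c\neq0$. Finally, \eqref{eq:s3} holds for suitable $V_i$ if and
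only if $U(x_1,1,\dots,1)=x_1^n$.

If the system has a solution, then some $c$ with $c_1=n$ has $U_c\neq0$, and so
$n\in S$. If $F(c)=0$ and $c_1=n$, then $U=y^c$ gives a solution.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $(P,g)$ from Proposition~\ref{prop:hilbert}, and put
\[
(E,C)=\mathsf E(P,g),\qquad(E_n,C^n)=\mathsf E(P,g+t^2x_1^n).
\]
Assertions (1) and (2) follow from Theorem~\ref{thm:classification}. The last
assertion is Lemma~\ref{lem:recover}(2).
\end{proof}

Taking $S$ non-recursive, we conclude that each of the relations (2)--(6) in
Theorem~\ref{thm:classification} is undecidable on finite separated graphs,
even when one of the two graphs is fixed. The same holds for every relation
lying between two of them, such as ring isomorphism, and for the reduced
algebras $\OO^r(E,C)$.

\section{Examples}\label{sec:examples}

\begin{example}
Let $A(P,g)$ denote $A_K(\G(\Gamma(P,g)))$. Adding $1$ to the root polynomial
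adds an isolated point to the groupoid, and hence a direct factor $K$ to the
algebra. By Lemmas~\ref{lem:moves} and~\ref{lem:high}(2), the algebra
$A(P,g)\times K^j$ is therefore Morita equivalent to $A(P,g+j)$.

First take $P=\emptyset$ and $A=A(\emptyset,0)$. The algebra $A$ already has
infinitely many direct factors that are matrix algebras. Nevertheless, by
Proposition~\ref{prop:converse}, the algebras $A\times K^j$, $j\geq0$, are
pairwise not Morita equivalent.

Next let $P$ be a point and $A=A(P,nx)$, with $n\geq1$. The triangular
equivalences are the maps $x\mapsto x+c$ with $c\in\Z$. So $A\times K^j$ is
Morita equivalent to $A$ if and only if $n$ divides $j$. Both statements hold
for the corresponding $C^*$-algebras as well.
\end{example}

\begin{example}
Let $q_1,\dots,q_n\in\Z[x_1,\dots,x_n]$, where zero polynomials are allowed.
Take for $P$ an antichain with $n$ elements, and in
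Definition~\ref{def:GammaPg} add $q_i^++mq_i^-$ to $p_{x_i}$. The resulting
grammar is rich, and its ring is
\[
\Z[x_1,\dots,x_n]/(q_1,\dots,q_n).
\]
By Theorem~\ref{thm:invariance} and \eqref{eq:corner}, this ring, with an
arbitrarily prescribed element $g$, can be recovered from the Morita class of
the tame Leavitt path algebra of a finite bipartite separated graph. It can
also be recovered from the Morita class of the tame $C^*$-algebra. For
instance, $q_1=x_1^2-D$ with $D$ squarefree gives a family of algebras whose
Morita classes determine the quadratic orders $\Z[x_1]/(x_1^2-D)$.
\end{example}

\end{document}
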